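# A short proof of the structure and comparison theorems for Hecke algebras of types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adler, Fintzen, Mishra and Ohara proved that, for an axiomatic class of pairs $(K,\rho)$ in a $p$-adic group, the Hecke algebra is a semidirect product of an affine Hecke algebra and a twisted group algebra. They also gave an explicit isomorphism with the Hecke algebra of a pair in a smaller group. We give a short, self-contained proof of both theorems, over any algebraically closed field of characteristic different from $p$ and under slightly weaker hypotheses. The main point is a wall-crossing identity that singles out a conjugation-equivariant lift of each reflection.

## 1. Introduction

### Known results

Presentations of this kind were obtained by Iwahori and Matsumoto [10] for Iwahori subgroups, by Howlett and Lehrer [9] for finite reductive groups, and by Morris [11] in depth zero. Isomorphisms with Hecke algebras of smaller groups were obtained by Bushnell and Kutzko [7] for $\mathrm{GL}_n$ and by Roche [12] for principal series.

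The general results are the two main theorems of Adler, Fintzen, Mishra and Ohara: the *structure theorem* [1, Theorem 3.10.10] and the *comparison theorem* [1, Theorems 4.4.8 and 4.4.11, Corollary 4.5.2]. Their axioms are verified for depth-zero types in [1, §5] and for Kim–Yu types in [2]. The cocycle in the structure theorem can be nontrivial [3].

For Kim–Yu types, Dat and Fintzen [8, Corollary 4.1.2] deduce the existence of a comparison isomorphism from an equivalence between categories of coefficient systems on buildings. They do not check that it preserves supports. The only proof I know of the full theorems is that of [1, §§3–4], which passes through more than sixty lemmas, propositions and corollaries.

### What is new

The theorems are due to [1]. The contribution here is a proof from four short lemmas, built on the identity

$$\theta_{xy}\theta_{yx}=1+\sigma_H\theta_{yx}.$$

Here $x,y$ are chambers adjacent across a relevant wall $H$, and $\theta_{xy}$ is an explicit kernel. The identity *defines* a lift $\sigma_H$ of the reflection in $H$ to a central extension of the indexing group. This has two consequences.

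1. **The structure theorem becomes group theory.** In [1] one starts with arbitrary lifts, proves that the intertwining operators are invertible, and rescales the lifts in stages. One must also show that the scalars in the conjugation and braid relations equal $1$. The lifts $\sigma_H$ are conjugation-equivariant by construction, and this alone gives those relations and the equality of conjugate parameters.

2. **The comparison theorem reduces to one scalar per wall,** namely $\sigma_H^2$. One block-matrix computation shows that the two groups have the same relevant walls and the same scalars. The parameters, the sign character and the explicit formula follow together.

Two hypotheses of [1] are dropped. We do not use the subgroups $K_{x,+}$ or their characters. In the comparison theorem, we do not require the compact group of [1, Axiom 3.8.2] to be the one in [1, Axiom 4.3.1].

### Credit and prerequisites

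I retain from [1] the family of pairs, the notion of relevant wall, the commuting rectangle in Lemma 2 and the gallery induction in Lemma 3. That approach builds on [9, 11]. Inducing and then cancelling a representation $\kappa$, as in Lemma 4, is an idea used in [1, 7]. Equivariant parameters on an extension of a Weyl group occur in Vignéras's work [13]. That conjugation relations imply braid relations is known from Coxeter quandles [5].

No result of [1] is used. We need only basic facts about finite groups, parabolic subgroups and reflection groups. We do not repeat the verification of the axioms for particular types.

## 2. Statements

### The data

Let $F$ be a nonarchimedean local field of residue characteristic $p$, and let $C$ be an algebraically closed field of characteristic different from $p$. An algebraic group and its group of $F$-points are denoted by the same letter. Fix the following.

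- A connected reductive group $G$ and a Levi subgroup $M$. The letters $U,\bar U$ denote the unipotent radicals of opposite parabolic subgroups with Levi factor $M$.
- A compact open subgroup $K_M\subset M$ with an irreducible smooth $C$-representation $(\rho_M,V)$.
- A subgroup $N\subset N_G(M)$ normalizing $K_M$ and the isomorphism class of $\rho_M$. Put $W=N/(N\cap K_M)$.
- An isometric action of $W$, not necessarily faithful, on a Euclidean affine space $\mathcal A$. The translations in its image span the direction space of $\mathcal A$.
- A locally finite $W$-stable set of hyperplanes in $\mathcal A$, called *walls*.

The components of the complement of the walls are *chambers*. Fix a chamber $o$. Let $\operatorname{Sep}(x,y)$ be the set of walls separating chambers $x$ and $y$. We call $x,y$ *adjacent across $H$* if $\operatorname{Sep}(x,y)=\{H\}$. We say that $y$ is *between* $x$ and $z$ if $\operatorname{Sep}(x,y)\cap\operatorname{Sep}(y,z)=\emptyset$.

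For each chamber $x$ we are given a compact open subgroup $K_x\subset G$ and a smooth representation $\rho_x$ of $K_x$ on $V$. Write $U_x=K_x\cap U$ and $\bar U_x=K_x\cap\bar U$.

**(A1)**

- (a) For every $U$ we have $K_x=U_xK_M\bar U_x$ and $\rho_x(uk\bar u)=\rho_M(k)$.
- (b) For $n\in N$ we have $nK_xn^{-1}=K_{nx}$.
- (c) If $y$ is between $x$ and $z$, then some $U$ satisfies $U_x\supset U_y\supset U_z$ and $\bar U_x\subset\bar U_y\subset\bar U_z$.

**(A2)** The set $I_G(\rho_x)$ of elements that intertwine $\rho_x$ is $K_xNK_x$.

Let $\mathcal H_{xy}$ be the space of compactly supported functions $f:G\to\operatorname{End}V$ satisfying $f(kgk')=\rho_x(k)f(g)\rho_y(k')$ for $k\in K_x$ and $k'\in K_y$. Convolution is the associative product

$$\mathcal H_{xy}\times\mathcal H_{yz}\to\mathcal H_{xz},\qquad (ff')(g)=\sum_{h\in G/K_y}f(h)f'(h^{-1}g).$$

Thus $\mathcal H_{xx}$ is the Hecke algebra of $(K_x,\rho_x)$. Its elements are supported on $I_G(\rho_x)$.

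Factorization in $UM\bar U$ is unique, so $\rho_x$ and $\rho_y$ agree on $K_x\cap K_y$. Hence there is a unique $e_{xy}\in\mathcal H_{xy}$ supported on $K_xK_y$ with $e_{xy}(1)=\mathrm{id}_V$. The element $e_{xx}$ is the identity, which we also write as $1$.

A wall is *relevant* if $e_{xy}e_{yx}\notin C\cdot1$ for some $x,y$ adjacent across it.

**(A3)** There is a normal subgroup $W_{\rm aff}\subset W$ that maps isomorphically onto the group generated by the orthogonal reflections in the relevant walls.

Write $s_H\in W_{\rm aff}$ for the reflection in a relevant wall $H$. The components of the complement of the relevant walls are *alcoves*. The *base alcove* is the one containing $o$. Let $\Omega\subset W$ be its stabilizer, and let $S$ be the set of reflections in its bounding walls.

**(A4)** If $s_H\in S$ and $x,y$ are adjacent across $H$, there is a compact open subgroup $K'\supset K_x$ such that $N\cap K'$ has image $\{1,s_H\}$ in $W$.

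### The structure theorem

Consider the group of pairs $(n,T)\in N\times\mathrm{GL}(V)$ such that $T\rho_M(k)T^{-1}=\rho_M(nkn^{-1})$ for all $k\in K_M$. Let $\widetilde W$ be its quotient by the normal subgroup $\{(k,\rho_M(k)):k\in N\cap K_M\}$. Schur's lemma gives a central extension

$$1\to C^\times\to\widetilde W\to W\to1.$$

A *lift* always means a lift to $\widetilde W$. This group acts on chambers through $W$.

Put $i(x,y)=[K_x:K_x\cap K_y]$. Square roots $r(x,y)\in C^\times$ of these indices are fixed in §4. For $a=(n,T)\in\widetilde W$, let $\varphi(a)\in\mathcal H_{oo}$ be the function supported on $K_onK_o$ with

$$\varphi(a)(n)=r(o,no)^{-1}T.$$

We show in §5 that it is well defined. As in [1], fix a set $C_{>1}\subset C\setminus\{0,1\}$ containing exactly one element of each set $\{q,q^{-1}\}$ with $q\ne0,1$.

**Theorem A.** *Assume (A1)–(A4). Then $W_{\rm aff}$ is an affine Weyl group with Coxeter generators $S$, and $W=\Omega\ltimes W_{\rm aff}$.*

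*Choose any lifts $\dot\omega$ of the elements $\omega\in\Omega$, with $\dot1=1$, and let $\mu$ be their cocycle. There are unique parameters $q_s\in C_{>1}$ for $s\in S$, and unique lifts $\dot w$ for $w\in W_{\rm aff}$, such that*

$$C[\Omega,\mu]\ltimes\mathcal H(W_{\rm aff},q)\longrightarrow\mathcal H_{oo},\qquad b_\omega\mathbb T_w\longmapsto\varphi(\dot\omega\dot w),$$

*is an algebra isomorphism. Elements of $S$ that are conjugate in $W$ have the same parameter.*

The algebra on the left has basis $b_\omega\mathbb T_w$. It is defined by the braid relations for the $\mathbb T_s$ together with $b_1=1$ and

$$\mathbb T_s^2=(q_s-1)\mathbb T_s+q_s,\qquad b_\omega b_{\omega'}=\mu(\omega,\omega')b_{\omega\omega'},\qquad b_\omega\mathbb T_s=\mathbb T_{\omega s\omega^{-1}}b_\omega.$$

### The comparison theorem

Let $G^0\subset G$ be a connected reductive subgroup with Levi subgroup $M^0=G^0\cap M$. Suppose it carries data as above, marked by superscripts $0$. The group $N\subset G^0$, its action on $\mathcal A$, the walls and the chamber $o$ are the same for both groups.

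Say that $(K,\rho)$ is *obtained from $(K^0,\rho^0)$ by $(J,\kappa)$* if $J$ is a compact group normalized by $K^0$, $\kappa$ is a smooth representation of $K$, and

$$K=K^0J,\qquad G^0\cap J\subset\ker\rho^0,\qquad\rho\cong\rho^0\otimes\kappa.$$

Here $\rho^0$ is extended to $K$ trivially on $J$.

**(B1)** The pair $(K_M,\rho_M)$ is obtained from $(K_{M^0},\rho_{M^0})$ by some $(J_M,\kappa_M)$. The group $N$ normalizes $J_M$, and $\kappa_M$ extends to a representation $\tilde\kappa$ of $NK_M$. We identify $\rho_M$ with $\rho_{M^0}\otimes\kappa_M$.

**(B2)** Each $(K_x,\rho_x)$ is obtained from $(K_x^0,\rho_x^0)$ by some $(J_x,\kappa_x)$, and $I_G(\rho_x)=K_xI_{G^0}(\rho_x^0)K_x$.

**(B3)** For adjacent $x,y$ there exist:

- a compact open subgroup $L^0\subset G^0$ containing $K_x^0$ and $K_y^0$;
- a compact open subgroup $J\subset G$ normalized by $L^0$;
- a smooth representation $\kappa$ of $L=L^0J$ that is irreducible on $J$.

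For $z\in\{x,y\}$ and $L_z=K_z^0J$, they satisfy

$$J_z\subset(G^0\cap J_z)J,\qquad G^0\cap J\subset\ker\rho_z^0,\qquad\kappa|_{L_z}\cong\operatorname{ind}_{K_z}^{L_z}\kappa_z.$$

**Theorem B.** *Assume (A1)–(A4) for $G^0$, (A1) for $G$, and (B1)–(B3). Then the conclusion of Theorem A holds for both groups, with the same $W$, $W_{\rm aff}$, $\Omega$ and $q$ and, for corresponding lifts, the same $\mu$.*

*There is a unique character $\epsilon:W\to\{\pm1\}\subset C^\times$, trivial on $\Omega$, for which the following rule defines an algebra isomorphism $\mathcal I:\mathcal H^0_{oo}\to\mathcal H_{oo}$. If $f$ is supported on $K_o^0nK_o^0$ with $n\in N$, then $\mathcal I(f)$ is supported on $K_onK_o$ and*

$$\mathcal I(f)(n)=\epsilon(n)\,\frac{r^0(o,no)}{r(o,no)}\,f(n)\otimes\tilde\kappa(n).$$

The formula for $q_s$ and the compatibility with anti-involutions are proved in §7.

### These statements cover the setting of [1]

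In [1], $\mathcal A=x_0+X_*(A_M)\otimes\mathbb R$, and $N$ is the group $N(\rho_M)^\heartsuit_{[x_0]_M}$. It contains the split central torus $A_M$, which supplies the translations.

The pairs in [1] are indexed by points off the walls. Their version of (A1c), applied to $x,y,x$ with $x,y$ in one chamber, shows that the pair depends only on the chamber. For the auxiliary data in (B2) and (B3), choose one point in each chamber.

Then (A1) is part of their Axiom 3.4.1, and (A2)–(A4) are their Axioms 3.4.3, 3.7.1 and 3.8.2. Conditions (B1)–(B3) are contained in their Axioms 4.1.2, 4.2.1 and 4.3.1. Their families $\mathcal T$ are the normalized sections of $\widetilde W\to W$.

Their operator $\Theta_{x|y}$ averages $\rho_x(k)f(k^{-1}g)$ over a subgroup $K_{x,+}$ with $K_x=K_{x,+}K_M$. The summand depends only on $k(K_x\cap K_y)$, and $K_{x,+}$ is transitive on these cosets. So $\Theta_{x|y}$ is convolution with $i(x,y)^{-1}e_{xy}$, and the two notions of relevance agree. The conventions for square roots are compared in §7.

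## 3. The kernels

This section uses only (A1). For a pair $a=(n,T)$ and $f\in\mathcal H_{xy}$, put

$$(af)(g)=Tf(n^{-1}g),\qquad(fa)(g)=f(gn^{-1})T.$$

Since $n$ permutes the groups $U$, (A1a) and (A1b) give $T\rho_x(k)T^{-1}=\rho_{nx}(nkn^{-1})$ for $k\in K_x$. Hence $af\in\mathcal H_{ax,y}$ and $fa\in\mathcal H_{x,a^{-1}y}$. Both depend only on the class of $a$ in $\widetilde W$.

Mixed products are associative. For example, $(fa)f'=f(af')$ follows by substituting $hn$ for $h$ in the convolution sum. Comparing supports and values at $n$ gives

$$a\,e_{xy}=e_{ax,ay}\,a.\tag{1}$$

In particular, $W$ permutes the relevant walls.

**Lemma 1.**

*(a) The index $i(x,y)$ is a power of $p$, and $(e_{xy}e_{yx})(1)=i(x,y)\,\mathrm{id}_V$.*

*(b) If $y$ is between $x$ and $z$, then $e_{xy}e_{yz}=e_{xz}$ and $i(x,y)i(y,z)=i(x,z)$.*

*(c) The double cosets $K_xwK_y$, for $w\in W$, are distinct. Every nonzero element of $\mathcal H_{xy}$ supported on $K_xwK_y$ equals $a\,e_{w^{-1}x,y}$ for a unique lift $a$ of $w$.*

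*Proof.* By (A1c) for $x,y,y$, some $U$ has $U_x\supset U_y$ and $\bar U_x\subset\bar U_y$. For any such $U$ we have $K_x=U_x(K_x\cap K_y)$, so $K_xK_y/K_y=U_x/U_y$. Thus $i(x,y)=[U_x:U_y]$, and

$$(e_{xy}f)(g)=\sum_{u\in U_x/U_y}f(u^{-1}g)\qquad(f\in\mathcal H_{yz}).$$

Since $U_x$ is pro-$p$, taking $f=e_{yx}$ and $g=1$ proves (a).

In (b), one $U$ serves for all three pairs. Summing over $U_y/U_z$ and then over $U_x/U_y$ is summing over $U_x/U_z$. Apply this to $f=e_{zz}$.

For (c), note that $n'\in K_xnK_y$ implies $n'n^{-1}\in K_xK_{ny}$. So distinctness follows if $N\cap K_xK_y\subset K_M$ for all $x,y$. With $U$ as above, $K_xK_y=U_x\bar U_yK_M$. If an element $u\bar uk$ of this set normalizes $M$, then

$$u^{-1}Mu=\bar uM\bar u^{-1}\subset MU\cap M\bar U=M.$$

The unipotent radical of a parabolic subgroup acts freely on its Levi factors, so $u=\bar u=1$.

For the last assertion, multiply on the left by a lift of $w^{-1}$ to reduce to $w=1$. The value at $1$ then commutes with $\rho_M$, so it is a scalar. ∎

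## 4. Crossing a wall

Assume (A1)–(A4). We use the following standard facts [4, §10.1; 6, V §3]. Suppose a locally finite hyperplane arrangement is stable under the reflections in its members. The group they generate acts simply transitively on the alcoves. It is a Coxeter group on the reflections in the walls of one alcove, and its length function counts separating hyperplanes. If its translations span the space spanned by the normals, it is the affine Weyl group of a root system [6, VI §2.5, Proposition 8].

These facts apply to the relevant walls. Indeed, each relevant $H$ has a parallel $W$-translate $H'\ne H$, and $s_{H'}s_H$ is a nonzero translation normal to $H$. So $W_{\rm aff}$ is an affine Weyl group, possibly trivial, and simple transitivity gives $W=\Omega\ltimes W_{\rm aff}$.

For $w$ in $W$ or $\widetilde W$, let $l(w)$ be the number of relevant walls in $\operatorname{Sep}(o,wo)$. By (A3), $ws_Hw^{-1}=s_{wH}$ for $w\in W$. If $x,y$ are adjacent across a relevant wall $H$, then $y=s_Hx$, because $s_H$ permutes the chambers and fixes their common face.

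In proving Theorem A we use (A4) only through the following consequence.

**(A4′)** If $x,y$ are adjacent across a relevant wall $H$, then $e_{xy}e_{yx}$ is supported on $K_x\cup K_xs_HK_x$.

To see this, use (1) to reduce to $s_H\in S$. The group $K'$ contains $K_x$ and a representative of $s_H$, so it contains $K_y$. By (A2), the support lies in $K'\cap K_xNK_x=K_x(N\cap K')K_x$, as claimed.

**Lemma 2.** *For each wall $H$ there are unique $m_H\in C^\times$ and $\tau_H$, where $\tau_H$ is a lift of $s_H$ if $H$ is relevant and is $0$ otherwise, such that*

$$e_{xy}e_{yx}=m_H+\tau_He_{yx}$$

*for all $x,y$ adjacent across $H$. Moreover, $m_{aH}=m_H$ and $\tau_{aH}=a\tau_Ha^{-1}$ for $a\in\widetilde W$.*

*Proof.* Fix an ordered pair $(x,y)$. By Lemma 1 and (A4′), there is a unique expression $e_{xy}e_{yx}=m+\tau e_{yx}$ with $\tau$ zero or a lift of $s_H$. Here $m$ is the image of $i(x,y)$ in $C$, and $\tau=0$ if $H$ is irrelevant. We show that $m$ and $\tau$ do not depend on the pair.

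Let $(x',y')$ be another pair, with coefficients $m',\tau'$, and suppose $x'$ is on the same side of $H$ as $x$. Then $\operatorname{Sep}(x,x')=\operatorname{Sep}(y,y')$, and this set omits $H$. So each corner of the rectangle $x,y,y',x'$ is between its two neighbours. Lemma 1(b) gives

$$(e_{xy}e_{yx})e_{xx'}=e_{xy}e_{yy'}e_{y'x'}=e_{xx'}(e_{x'y'}e_{y'x'}).$$

Substitute the two expressions, and use $e_{xx'}\tau'=\tau'e_{yy'}$ and Lemma 1(b). The result is

$$m\,e_{xx'}+\tau e_{yx'}=m'e_{xx'}+\tau'e_{yx'}.$$

Lemma 1(c) gives $m=m'$ and $\tau=\tau'$.

It remains to compare the two sides of $H$. If $H$ is relevant, take a pair $(x,y)$ with $\tau\ne0$ and conjugate its identity by $\tau$. This gives the identity for $(y,x)$ with the same $m$ and $\tau$. If $H$ is irrelevant, the two bracketings of $e_{xy}e_{yx}e_{xy}$ show that $(x,y)$ and $(y,x)$ have the same $m$.

Equivariance follows from (1) and uniqueness. ∎

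Choose square roots $r_H$ of $m_H$, constant on $W$-orbits, and put

$$r(x,y)=\prod_{H\in\operatorname{Sep}(x,y)}r_H,\qquad\theta_{xy}=r(x,y)^{-1}e_{xy},\qquad\sigma_H=r_H^{-1}\tau_H.$$

Lemma 1(b), applied along a minimal gallery, gives $r(x,y)^2=i(x,y)$ in $C$. Equation (1) and the product rule of Lemma 1(b) hold for $\theta$ as well. Lemma 2 becomes

$$\boxed{\ \theta_{xy}\theta_{yx}=1+\sigma_H\theta_{yx},\qquad a\sigma_Ha^{-1}=\sigma_{aH}\ }\tag{2}$$

for $x,y$ adjacent across $H$ and $a\in\widetilde W$.

**Lemma 3.** *If $\operatorname{Sep}(x,y)\cap\operatorname{Sep}(y,z)$ contains no relevant wall, then $\theta_{xy}\theta_{yz}=\theta_{xz}$.*

*Proof.* Induct on $|\operatorname{Sep}(x,y)|$. The case $x=y$ is trivial. Otherwise choose $y'$ adjacent to $y$ across some $H\in\operatorname{Sep}(x,y)$, so that $\theta_{xy}=\theta_{xy'}\theta_{y'y}$.

If $H\notin\operatorname{Sep}(y,z)$, then $\theta_{y'y}\theta_{yz}=\theta_{y'z}$ by Lemma 1(b). If $H\in\operatorname{Sep}(y,z)$, then $H$ is irrelevant, and (2) gives

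$$\theta_{y'y}\theta_{yz}=\theta_{y'y}\theta_{yy'}\theta_{y'z}=\theta_{y'z}.$$

In both cases $\theta_{xy}\theta_{yz}=\theta_{xy'}\theta_{y'z}$, and the induction hypothesis applies to $x,y',z$. ∎

## 5. Proof of Theorem A

The function

$$\varphi(a)=\theta_{o,ao}\,a=a\,\theta_{a^{-1}o,o}$$

has the support and value prescribed in §2. By (A2) and Lemma 1(c), choosing one lift $a$ of each element of $W$ gives a basis $\{\varphi(a)\}$ of $\mathcal H_{oo}$.

**Multiplication rules.** The equality $l(aa')=l(a)+l(a')$ says that $\operatorname{Sep}(o,ao)$ and $\operatorname{Sep}(ao,aa'o)$ share no relevant wall. So Lemma 3 gives

$$\varphi(a)\varphi(a')=\theta_{o,ao}\theta_{ao,aa'o}\,aa'=\varphi(aa')\quad\text{if }l(aa')=l(a)+l(a').\tag{3}$$

Now let $s=s_H\in S$. Choose $x$ in the base alcove and $y=sx$ adjacent across $H$. By Lemma 3, a factor $\theta$ joining two chambers in one alcove can be absorbed into a neighbouring factor. Hence (2) gives

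$$\theta_{o,so}\theta_{so,o}=\theta_{ox}(\theta_{xy}\theta_{yx})\theta_{xo}=1+\sigma_H\theta_{so,y}\theta_{yx}\theta_{xo}=1+\varphi(\sigma_H).$$

Every lift $a$ of $s$ has $a^2\in C^\times$, and therefore

$$\varphi(a)^2=a^2\bigl(1+\varphi(\sigma_H)\bigr).\tag{4}$$

**Quadratic relations.** Write $a=c\,\sigma_H$ with $c\in C^\times$. By (4), the relation $\varphi(a)^2=(q-1)\varphi(a)+q$ holds exactly when $c^2\sigma_H^2=q$ and $c\,\sigma_H^2=q-1$. This leads us to define, for every relevant wall $H$, a scalar $q_H\in C_{>1}$ and a lift $\dot s_H$ by

$$\frac{(q_H-1)^2}{q_H}=\sigma_H^2,\qquad\dot s_H=\frac{q_H}{q_H-1}\,\sigma_H.\tag{5}$$

The two roots of the first equation are mutually inverse, and they differ from $1$ because $\sigma_H^2\ne0$. So $q_H$ exists and is unique. For $s=s_H\in S$, the pair $(q_s,\dot s)=(q_H,\dot s_H)$ is thus the unique solution of the quadratic relation with $q_s\in C_{>1}$. By (2),

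$$q_{aH}=q_H,\qquad a\,\dot s_Ha^{-1}=\dot s_{aH}\qquad(a\in\widetilde W).\tag{6}$$

**Braid relations.** Let $s\ne t$ in $S$, with $st$ of finite order $d$. Put $a=\dot t\dot s\dot t\cdots$, with $d-1$ factors. Let $t'\in\{s,t\}$ be the next letter of this alternating word. The braid relation in $W$ says that $a^{-1}\dot sa$ lies over $t'$. By (6), it therefore equals $\dot t'$. The equation $\dot sa=a\dot t'$ is the braid relation in $\widetilde W$.

**Conclusion.** By Matsumoto's theorem, any two reduced expressions of an element are related by braid moves. So we may define $\dot w=\dot s_1\cdots\dot s_k$ for any reduced expression $w=s_1\cdots s_k$.

By (3), the $\varphi(\dot s)$ satisfy the braid relations, and the $\varphi(\dot\omega)$ multiply with cocycle $\mu$. For $s'=\omega s\omega^{-1}$, (3) and (6) give

$$\varphi(\dot\omega)\varphi(\dot s)=\varphi(\dot\omega\dot s)=\varphi(\dot s'\dot\omega)=\varphi(\dot s')\varphi(\dot\omega).$$

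Thus $b_\omega\mapsto\varphi(\dot\omega)$ and $\mathbb T_s\mapsto\varphi(\dot s)$ define a homomorphism. By (3) it sends the basis $b_\omega\mathbb T_w$ to the basis $\varphi(\dot\omega\dot w)$, so it is an isomorphism. The quadratic relations force $q_s$ and $\dot s$, and then (3) forces $\dot w$. This proves uniqueness. ∎

## 6. Proof of Theorem B

By (B1), $G^0\cap K_M=K_{M^0}$, so the two groups have the same $W$. Since $N$ normalizes $J_M$, the formula

$$\iota(n,T)=(n,\,T\otimes\tilde\kappa(n))$$

defines a homomorphism $\iota:\widetilde W^0\to\widetilde W$. It is the identity on $C^\times$ and on $W$, so it is an isomorphism. By (B2), axiom (A2) holds for $G$.

Fix $x,y$ adjacent across a wall $H$, with data as in (B3). Let $z,z',z''$ range over $\{x,y\}$.

**Lemma 4.** *There are injective linear maps*

$$\{f\in\mathcal H_{zz'}:\operatorname{supp}f\subset L\}\longrightarrow\mathcal H^0_{zz'},\qquad f\mapsto f^\flat,$$

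*that preserve products and identities. If $f$ is supported on $K_zgK_{z'}$ with $g\in L^0$, then $f^\flat$ is supported on $K_z^0gK_{z'}^0$.*

*Proof.* Since $G^0\cap J\subset K_z^0$, we have $G^0\cap L=L^0$ and $L/L_z=L^0/K_z^0$. Extend $\rho_z^0$ to $L_z$ trivially on $J$. The inclusion $J_z\subset(G^0\cap J_z)J$ shows that $K_z\subset L_z$ and that this extension is trivial on $J_z$. The projection formula therefore gives

$$\pi_z:=\operatorname{ind}_{K_z}^{L_z}\rho_z\;\cong\;\rho_z^0\otimes\kappa|_{L_z}.\tag{7}$$

Choose representatives $R_z$ for $L_z/K_z$. For $f$ as in the statement and $g\in L$, form the block matrix

$$\hat f(g)=\bigl(f(\alpha^{-1}g\beta)\bigr)_{\alpha\in R_z,\ \beta\in R_{z'}}.$$

For $f'\in\mathcal H_{z'z''}$ supported in $L$, grouping the convolution sum into cosets of $L_{z'}$ gives

$$\widehat{ff'}(g)=\sum_{h\in L/L_{z'}}\hat f(h)\,\widehat{f'}(h^{-1}g),\tag{8}$$

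for any choice of representatives $h$. The function $\hat e_{zz}$ is the usual matrix form of $\pi_z$ on $L_z$, and it vanishes elsewhere. Applying (8) to $f=e_{zz}f=fe_{z'z'}$ shows that

$$\hat f(kgk')=\pi_z(k)\hat f(g)\pi_{z'}(k')\qquad(k\in L_z,\ k'\in L_{z'}).$$

Fix the identifications (7). Since $J$ is normal in $L$, the last equation implies that $\hat f(g)(1\otimes\kappa(g))^{-1}$ commutes with $1\otimes\kappa(J)$. As $\kappa|_J$ is irreducible, Schur's lemma gives

$$\hat f(g)=f^\flat(g)\otimes\kappa(g)$$

for a unique $f^\flat(g)\in\operatorname{End}V^0$. Restrict $f^\flat$ to $L^0$ and extend it by zero to $G^0$.

Then $f^\flat\in\mathcal H^0_{zz'}$ and $e_{zz}^\flat=e_{zz}^0$. Products are preserved by (8), with $h$ chosen in $L^0$. Since $L=L^0J$, the function $f^\flat$ determines $\hat f$, and hence $f$.

Finally, suppose $f$ is supported on $K_zgK_{z'}$ with $g\in L^0$. Then $\hat f$ is supported on $L_zgL_{z'}=K_z^0gK_{z'}^0J$, which meets $L^0$ in $K_z^0gK_{z'}^0$. ∎

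**The relevant walls agree.** By Lemmas 4 and 1(c), $e_{xy}^\flat$ and $e_{yx}^\flat$ are nonzero multiples of $e^0_{xy}$ and $e^0_{yx}$. So $(e_{xy}e_{yx})^\flat$ is a nonzero multiple of $e_{xy}^0e_{yx}^0$.

By (A2), $e_{xy}e_{yx}$ is a sum of components supported on double cosets $K_xwK_x$, with $w$ represented in $N\cap L=N\cap L^0$. The map $\flat$ is injective and respects these components. So $e_{xy}e_{yx}$ and $e_{xy}^0e_{yx}^0$ have nonzero components at exactly the same $w\in W$.

The two groups therefore have the same relevant walls, and (A3) and (A4′) pass from $G^0$ to $G$. Hence §§4–5 apply to $G$.

**The lifts agree up to sign.** Let $H$ be relevant. Put $X=\theta_{xy}\theta_{yx}$ and $X^0=\theta_{xy}^0\theta_{yx}^0$. The elements $X^\flat$ and $X^0$ are proportional. By (2), both have component $1$ at $w=1$, so they are equal. Also by (2),

$$(X-1)^2=\sigma_H\theta_{yx}\sigma_H\theta_{yx}=\sigma_H^2X,$$

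and the same holds for $X^0$. Applying $\flat$ gives $\sigma_H^2=(\sigma_H^0)^2$. Since $\sigma_H$ and $\iota(\sigma_H^0)$ lift the same reflection, we conclude that

$$q_H=q_H^0,\qquad\sigma_H=\epsilon_H\,\iota(\sigma_H^0),\qquad\epsilon_H\in\{\pm1\}.$$

By (2), $\epsilon_H$ is constant on $W$-orbits.

**The isomorphism.** Let $\epsilon(w)$ be the product of the $\epsilon_H$ over the relevant walls in $\operatorname{Sep}(o,wo)$. The set $\operatorname{Sep}(o,vwo)$ is the symmetric difference of $\operatorname{Sep}(o,vo)$ and $v\operatorname{Sep}(o,wo)$. So $\epsilon$ is a character of $W$. It is trivial on $\Omega$, and $\epsilon(s_H)=\epsilon_H$ for $s_H\in S$.

By (5), the isomorphism $a\mapsto\epsilon(a)\iota(a)$ carries each $\dot s^0$ to $\dot s$, and hence each $\dot w^0$ to $\dot w$. Choose $\dot\omega=\iota(\dot\omega^0)$, so that $\mu=\mu^0$. Theorem A now identifies both Hecke algebras with the same algebra. The resulting isomorphism is

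$$\mathcal I\bigl(\varphi^0(a)\bigr)=\epsilon(a)\,\varphi(\iota(a)).\tag{9}$$

Evaluating at $n$ gives the stated formula. The uniqueness of $\dot s$ forces $\epsilon(s)$ for each $s\in S$, so $\epsilon$ is unique. ∎

## 7. Parameters, anti-involutions and square roots

**Proposition C.** *Assume (A1)–(A4). Let $s=s_H\in S$, and let $x,y,K'$ be as in (A4). Suppose that $\operatorname{char}C$ is zero or divides the order of no finite continuous quotient of $K'$. Then $\operatorname{ind}_{K_x}^{K'}\rho_x$ is a sum of two inequivalent irreducible representations $\pi_1,\pi_2$. In a suitable order, $q_s=\dim\pi_1/\dim\pi_2$.*

*Proof.* The endomorphism algebra consists of the elements of $\mathcal H_{xx}$ supported in $K'$, acting by convolution. It has basis $1$ and $f=\dot s\theta_{yx}$. Maschke's theorem gives the decomposition.

By (2) and (5), $f^2=(q_s-1)f+q_s$. Since $f$ is not scalar, it acts by $-1$ on one summand, say $\pi_1$, and by $q_s$ on the other. Its trace is $[K':K_x]\operatorname{tr}f(1)=0$. Thus $\dim\pi_1=q_s\dim\pi_2$ in $C$. Both dimensions divide the order of a finite quotient of $K'$, so they are invertible in $C$. ∎

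Now suppose $C$ has a nontrivial involution. By the Artin–Schreier theorem, its fixed field is real closed. Choose a $K_M$-invariant positive definite Hermitian form on $V$. By (A1a), it is invariant under every $K_x$. Put $f^*(g)=f(g^{-1})^*$, where the star on the right denotes the adjoint.

**Proposition D.** *The lifts $\dot\omega$ can be chosen so that the isomorphism of Theorem A identifies $*$ with the conjugate-linear map $b_\omega\mathbb T_w\mapsto\mathbb T_{w^{-1}}b_{\omega^{-1}}$. If $\tilde\kappa$ is unitary, the isomorphism $\mathcal I$ of Theorem B preserves $*$.*

*Proof.* Put $(n,T)^*=(n^{-1},T^*)$ on $\widetilde W$. Then $*$ reverses all our products. Each $r_H$ is a square root of a positive integer, so it is fixed by the involution. Hence $\theta_{xy}^*=\theta_{yx}$ and $\varphi(a)^*=\varphi(a^*)$.

Taking adjoints in (2) gives $\sigma_H^*=\sigma_H$. So $\sigma_H^2=\sigma_H^*\sigma_H$ is positive. By (5), $q_H$ is then fixed by the involution, and $\dot s_H^*=\dot s_H$. Therefore $\dot w^*$ is the chosen lift of $w^{-1}$.

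We can arrange the same on $\Omega$. If $\omega\ne\omega^{-1}$, choose a lift of one of the two and use its adjoint for the other. If $\omega$ has order two, its lifts together with $0$ form a line. The conjugate-linear involution $*$ has a nonzero fixed vector on this line, which we take as $\dot\omega$. This proves the first claim.

For the second, give $V$ the tensor product form. Then $\iota(a^*)=\iota(a)^*$, and (9) finishes the proof. ∎

**The choice of square roots.** Everything above holds for any $W$-invariant choice of the $r_H$. The choice affects the functions $\varphi(a)$ only by signs, and does not affect $q$ or $\mu$.

In [1] one fixes $p^{1/2}\in C$ and sets $(p^k)^{1/2}=(p^{1/2})^k$. When this defines a function on $p^{\mathbb Z}\subset C$, as it does in characteristic zero, it is our choice $r_H=m_H^{1/2}$.

In positive characteristic, $p^k\in C$ need not determine $(p^{1/2})^k$. This is why we chose roots wall by wall. Applied to the *integers* $i(x,y)$, the convention of [1] is still one of our choices whenever all $K_x$ have the same volume. Indeed, $i$ is then symmetric, and the rectangle in Lemma 2 gives

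$$i(x,y)\,i(y,y')=i(x,x')\,i(x',y'),\qquad i(x,y)\,i(x,x')=i(y,y')\,i(x',y').$$

Hence $i(x,y)=i(x',y')$, and we may take $r_H=i(x,y)^{1/2}$.

The volumes are equal whenever each adjacent pair $K_x,K_y$ lies in a common compact group $L$. Across a relevant wall, the two groups are conjugate in the unimodular group $G$. Across an irrelevant wall, (2) gives $\operatorname{ind}_{K_x}^L\rho_x\cong\operatorname{ind}_{K_y}^L\rho_y$, so $[L:K_x]=[L:K_y]$. By (B3), this applies to both groups in Theorem B. Its formula is therefore exactly that of [1, Theorem 4.4.11], in every allowed characteristic.
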